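\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{feichtinger}{Feichtinger Conjecture}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Kadison-Singer and Rado-Horn]{The Kadison-Singer Problem and the
Rado-Horn Theorem: How many pieces are needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will show that every unit norm Bessel sequence with bound $B$ is a union
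of $B+\log_2B+O(1)$ Riesz basic sequences. In general at least $B$ are
needed, and the best earlier bound was about $2B$. We will also show that
two pieces suffice for $B<3/2$ and three for $B\le2$. The last result is
optimal and answers a question of Casazza. Finally, we will disprove, for
every $r\ge 2$, the statement that $r$ pieces suffice whenever $B<r$. In
particular, contrary to a standing conjecture, projections with diagonal at
most $\delta$ cannot be uniformly $2$-paved once $\delta>4/9$.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

The Kadison-Singer Problem was solved by Marcus, Spielman and Srivastava
\cite{MSS}. Through the equivalences in Casazza, Fickus, Tremain and Weber
\cite[Theorem 5.3]{CFTW}, their work also proved the Bourgain-Tzafriri
Conjecture and the following statement.

\begin{feichtinger}
A Bessel sequence of unit vectors can be divided into finitely many Riesz
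basic sequences.
\end{feichtinger}

A family $\{f_i\}_{i\in I}$ in a complex Hilbert space is {\bf $B$-Bessel}
if $\|\sum a_if_i\|^2\le B\sum|a_i|^2$ for all finitely supported scalars.
It is a {\bf Riesz basic sequence with lower bound} $c>0$ if also
$\|\sum a_if_i\|^2\ge c\sum|a_i|^2$. We call it {\bf $(r,c)$-decomposable}
if it can be partitioned into $r$ such sequences, some of which may be empty.

Our subject is the number of pieces. Let $B_r$ be the supremum of those $B$
for which every unit norm $B$-Bessel sequence is a union of $r$ Riesz basic
sequences. Counting dimensions in a tight frame gives $B_r\le r$. In
\cite[Section 8]{CFTW}, Kadison-Singer is identified as a quantitative
version of the Rado-Horn Theorem. That theorem gives $r$ linearly
independent pieces as soon as $B\le r$. The Riesz version fails at the
endpoint $B=r=2$ \cite{CEKP,CFMT}, so the best one could hope for is

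\begin{conjecture}[Quantitative Rado-Horn]\label{QRH}
$B_r=r$.
\end{conjecture}

For $r=2$ this is the conjecture, recorded in \cite[Section 1]{LR}, that
projections with diagonal at most $\delta<1/2$ have nontrivial $2$-pavings.
Bownik, Casazza, Marcus and Speegle \cite{BCMS} proved that $B_2\ge4/3$ and
that $B_r$ grows linearly. The best bound we know of follows from the paving
theorem of Leake and Ravichandran \cite{LR}:
\begin{equation}\label{old}
B_r\ge\frac{r^2}{2r-1}.
\end{equation}
This misses Conjecture \ref{QRH} by a factor of almost two. The recent
algorithmic proofs of Kadison-Singer \cite{EJ,JSS} have weaker constants. A
{\it single} Riesz subsequence of nearly the critical size can be found by
\cite{SS} (see also \cite{BV}), but these results do not give partitions.

Our first theorem removes the factor of two.

\begin{theorem}\label{TA}
Let $\{f_i\}_{i\in I}$ be a unit norm $B$-Bessel sequence.
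\begin{enumerate}
\item If $r\ge B+\log_2B+100$, it is $(r,50/r^2)$-decomposable.
\item If $r>(\sqrt B+1)^2$, it is $(r,c)$-decomposable with
$c=(1-\sqrt{B/r})^2-1/r$.
\end{enumerate}
\end{theorem}

Apart from the term $1/r$, the constant in (2) is the one which Spielman and
Srivastava \cite{SS} obtain for one subset of proportion $1/r$. For small
$r$ we have

\begin{theorem}\label{TB}
\begin{enumerate}
\item If $1\le B<3/2$, every unit norm $B$-Bessel sequence is
$(2,c)$-decomposable with $c=\frac13(1-\sqrt{2B-2})^2$.
\item There are universal constants $B>2$ and $c>0$ so that every unit norm
$B$-Bessel sequence is $(3,c)$-decomposable.
\end{enumerate}
\end{theorem}

Part (2) answers \cite[Problem 8.3]{Cas}, which asks whether three pieces
suffice for unit norm $2$-tight frames. Four were known to suffice
\cite{LR}, and two do not. Conjecture \ref{QRH} itself turns out to be false
for every $r\ge2$.

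\begin{theorem}\label{TC}
Let $r\ge2$ and $B>r-\frac1{2r+1}$. There is a unit norm $B$-Bessel sequence
which is not a union of $r$ Riesz basic sequences.
\end{theorem}

Altogether,
$$
r-\log_2r-100\le B_r\le r-\frac1{2r+1},\qquad
\frac32\le B_2\le\frac95,\qquad B_3>2.
$$
We do not determine $B_r$ exactly, and we do not know whether $r-B_r$ is
bounded.

The positive results use the barrier method of \cite{BSS,MSS}, applied to
the polynomial of \cite{LR}, with the determinantal representations used in
\cite{BCMS}. The method treats the vectors one at a time. Each untreated
vector carries $r$ numbers, and the usual barrier is their sum. We add two
principles.
\vskip8pt
\noindent{\bf Principle I} [Lemma \ref{profile}]: Each of the $r$ numbers is
bounded below in terms of the untreated vectors alone. So the order of the
vectors matters.
\vskip8pt
\noindent{\bf Principle II} [Lemma \ref{step}]: The second symmetric
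function of the $r$ numbers provides a second barrier.
\vskip8pt

The paper is organized as follows. Section \ref{SP} establishes the two
principles. Section \ref{Many} uses the first to prove Theorem \ref{TA}, and
Section \ref{Few} uses the second to prove Theorem \ref{TB}. Section
\ref{OT} translates these theorems into other forms of Kadison-Singer.
Section \ref{CE} contains the counter-example.
\vskip8pt
\noindent{\bf Notation}: As in \cite{CFTW}, $\{e_i\}_{i\in I}$ is the
standard basis of $\ell_2(I)$, $Q_A$ is the diagonal projection onto
$\ell_2(A)$, and $\delta(P)=\sup_i\langle Pe_i,e_i\rangle$ for $P\ge0$. We
write $ff^*$ for the operator $\langle\,\cdot\,,f\rangle f$, $\|\cdot\|_2$
for the Hilbert-Schmidt norm, and $\sigma_k$ for the $k$-th elementary
symmetric function. By compactness (see \cite[Proposition 2.2]{CFTW}), a
Bessel sequence is $(r,c)$-decomposable if all of its finite subfamilies
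are. So in Sections \ref{SP}--\ref{Few} all families are finite.

\section{Stable polynomials: The two principles}\label{SP}

A nonzero $P\in\R[z_1,\dots,z_n]$ is {\bf real stable} if it does not vanish
when all $z_i$ lie in the open upper half plane. If $H$ is self-adjoint and
$Z=\diag(z_1,\dots,z_n)$, then $\det(Z+H)^r$ is real stable. Nonzero partial
derivatives and nonzero real specializations of real stable polynomials are
real stable (see \cite[Section 2]{LR}). A point $z\in\R^n$ is {\bf above the
roots} of $P$ if $P>0$ on $z+\R^n_+$, where $\R_+=[0,\infty)$.

We need two known results.

\begin{theorem}[{\cite[Sections 2 and 3]{LR}}]\label{TLR}
Let $H$ be a self-adjoint $n\times n$ matrix. Assume that
$(\partial_1\cdots\partial_n)^{r-1}\det(Z+H)^r$ has no zero $(x,\dots,x)$
with $x\ge0$. Then $\{1,\dots,n\}$ has a partition into $r$ sets on each of
which the principal submatrix of $H$ is positive definite.
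\end{theorem}

Indeed, it is shown there that this polynomial in $x$ is a positive multiple
of the sum of the characteristic polynomials of the $r$-pavings of $-H$,
that it is real rooted, and that some paving has no eigenvalue above its
largest root.

\begin{theorem}[{\cite{HV}; see \cite[Corollary 3.4]{BCMS}}]\label{THV}
Let $z$ be above the roots of a real stable $P$, and let $u,v\in\R^n_+$.
There are real positive semidefinite matrices $K,L$ with
$$
P(z+xu+yv)=P(z)\det(I+xK+yL).
$$
\end{theorem}

The next lemma is the monotonicity of the barrier from \cite{MSS}.

\begin{lemma}\label{mono}
Let $z$ be above the roots of a real stable $P$, and let $\partial_iP\ne0$.
Then $\phi=\partial_iP/P$ satisfies $0<\phi(z+u)\le\phi(z)$ for all
$u\in\R^n_+$. In particular, $z$ is above the roots of $\partial_iP$.
\end{lemma}

{\it Proof}: Theorem \ref{THV} with $v=e_i$ gives
$\phi(z+xu)=\tr((I+xK)^{-1}L)$, so $0\le\phi(z+u)\le\phi(z)$. The same holds
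with $z$ replaced by any $z'\in z+\R_+^n$. So if $\phi(z')=0$, then
$\partial_iP$ vanishes on $z'+\R^n_+$, which is impossible. \qed
\vskip8pt

Now fix $r\ge2$, unit vectors $f_1,\dots,f_n$ with Gram matrix $G$, a number
$c>0$, and {\bf weights} $s_1,\dots,s_n>0$. Put $\zeta_i=s_i+c$, and for
$0\le m\le n$ let
$$
P_m=(\partial_1\cdots\partial_m)^{r-1}\det(Z+G-cI)^r,\qquad
z^m=(0,\dots,0,\zeta_{m+1},\dots,\zeta_n).
$$
The polynomial $P_m$ is real stable. It has degree one in each of
$z_1,\dots,z_m$ and degree $r$ in each of the other variables. We say that
{\bf stage $m$ is reached} if $z^m$ is above the roots of $P_m$. Stage $0$
is reached, since $\diag(s_i)+G$ is positive definite. By Theorem \ref{TLR},
{\it if stage $n$ is reached, then $\{f_i\}$ is $(r,c)$-decomposable.}

For $j>m$ define
$$
\ell_j^m=\frac1{s_j}\Big\langle\Big(I+\sum_{i>m}\frac{f_if_i^*}{s_i}
\Big)^{-1}f_j,f_j\Big\rangle,\qquad
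\mu_j^m=\Big(1+\frac c{s_j}\Big)(1-\ell_j^m).
$$
Let $G_m$ be the principal submatrix of $\diag(s_i)+G$ on
$\{m+1,\dots,n\}$. The identity
\begin{equation}\label{wood}
(I+T^*T)^{-1}=I-T^*(I+TT^*)^{-1}T,
\end{equation}
with $Te_i=f_i/\sqrt{s_i}$ for $i>m$, shows that
$\mu_j^m=\zeta_j(G_m^{-1})_{jj}>0$.

\begin{lemma}[Principle I]\label{profile}
Assume that stage $m$ is reached and $j>m$. Then
$$
P_m(z^m+y\zeta_je_j)=P_m(z^m)\prod_{k=1}^r(1+a_ky),
$$
where $a_k\ge\mu_j^m$ for all $k$, with equality if $m=0$.
\end{lemma}

{\it Proof}: By Theorem \ref{THV},
$$
p(x,y):=P_m\big(z^m+x(e_1+\dots+e_m)+y\zeta_je_j\big)=p(0,0)\det(I+xK+yL).
$$
So $p(x,y)/p(x,0)=\det(I+yL_x)$, where $L_x=L^{1/2}(I+xK)^{-1}L^{1/2}$
decreases to some $L_\infty\le L$ as $x\to\infty$. The polynomial $p$ has
degree $m$ in $x$, with leading coefficient
$$
(r!)^m\det(G_m+y\zeta_je_je_j^*)^r=(r!)^m(\det G_m)^r(1+\mu_j^my)^r.
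$$
Hence $\det(I+yL_\infty)=(1+\mu_j^my)^r$, and $L$ has at least $r$
eigenvalues $\ge\mu_j^m$. It has no other nonzero eigenvalues, since $p$ has
degree at most $r$ in $y$. If $m=0$, the last display is $p$ itself. \qed
\vskip8pt

We call $a=(a_1,\dots,a_r)$ the {\bf profile} of $j$ at stage $m$. For any
$a\in(0,\infty)^r$ and $t\in\R$ we write
\begin{equation}\label{walpha}
w_k=\frac1{a_k}-1,\qquad W=\sum_kw_k,\qquad
\alpha_k=W-w_k-1=\sum_{l\ne k}\frac1{a_l}-r,
\end{equation}
and $\Lambda_t(a)=\sigma_2(a)-t\sigma_1(a)$.

\begin{lemma}[Principle II]\label{step}
Assume that stage $m<n$ is reached, and that the profile $a$ of $i=m+1$
satisfies $\alpha_k\ge0$ for all $k$. Then $W>0$ and stage $m+1$ is reached.
Let $j>i$ have profile $d$ at stage $m$ and $d'$ at stage $m+1$. There are
$v_1,\dots,v_r\ge0$ with sum $v\le\sigma_1(d)$ so that for all $t\in\R$,
\begin{align}
W\big(\sigma_1(d)-\sigma_1(d')\big)&=\sum_k\alpha_kv_k,\label{first}\\
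W\big(\Lambda_t(d')-\Lambda_t(d)\big)&\ge
(t-\sigma_1(d))\sum_k\alpha_kv_k+v^2\Big(\frac{\sigma_2(w)}W-1\Big).
\label{second}
\end{align}
\end{lemma}

{\it Proof}: We have $W>0$ because $\sum\alpha_k=(r-1)W-r$. Put
$z_i=\zeta_iu$, with the other variables as in $z^m$. On this line $P_m$ is
a positive multiple of $\prod(w_k+u)$. So $P_{m+1}=\partial_i^{r-1}P_m$ is a
positive multiple of $ru+W$. By Lemma \ref{mono}, $z^m$ is above the roots
of $P_{m+1}$, and at every $z\in z^m+\R^n_+$ we have
$$
\frac{\zeta_i\partial_iP_{m+1}(z)}{P_{m+1}(z)}\le\frac r{r+W}<1.
$$
As $P_{m+1}$ is affine in $z_i$, this says that $P_{m+1}(z-\zeta_ie_i)>0$.
So stage $m+1$ is reached.

Next write $P_m(z^m+x\zeta_ie_i+y\zeta_je_j)=P_m(z^m)\det(I+xK+yL)$, where
$x=u-1$. By Lemma \ref{profile}, $K=\sum_{k=1}^ra_kh_kh_k^*$ with $\{h_k\}$
real and orthonormal, and $L=YY^*$ where $Y$ is real and has $r$ columns.
Put $D=Y^*Y$ and $b_k=Y^*h_k$. Then $D$ has eigenvalues $d$, and
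$\sum b_kb_k^*\le D$. Let $V$ be the Gram matrix of $\{b_k\}$ and let
$v_k=V_{kk}$, so that $v\le\tr D=\sigma_1(d)$. Since
$\det(I+xK+yL)=\det(I+xK)\det(I+yY^*(I+xK)^{-1}Y)$, our polynomial is a
positive multiple of
$$
\prod_k(w_k+u)\cdot
\det\Big(I+y\Big(D-\sum_k\frac{u-1}{w_k+u}\,b_kb_k^*\Big)\Big).
$$
The coefficient of $u^{r-1}$ in this expression is $W\prod(1+d_k'y)$. The
coefficient of $u^{r-1}$ in $(u-1)\prod_{l\ne k}(w_l+u)$ is $\alpha_k$, and
in $(u-1)^2\prod_{q\ne k,l}(w_q+u)$ it is $W-w_k-w_l-2$. So the terms in $y$
give \eqref{first}, and the terms in $y^2$ give
\begin{multline*}
W\big(\sigma_2(d')-\sigma_2(d)\big)=
-\sum_k\alpha_k\big(\sigma_1(d)v_k-\langle Db_k,b_k\rangle\big)\\
+\sum_{k<l}(W-w_k-w_l-2)(v_kv_l-V_{kl}^2).
\end{multline*}
Now $\alpha_k\ge0$ and
$\langle Db_k,b_k\rangle\ge\sum_l\langle b_l,b_k\rangle^2=(V^2)_{kk}$. With
$\Delta=\diag(w_k)$ we compute
\begin{align*}
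\sum_k\alpha_k(V^2)_{kk}&+\sum_{k<l}(W-w_k-w_l-2)(v_kv_l-V_{kl}^2)\\
&=\frac W2\tr V^2+\Big(\frac W2-1\Big)v^2-v\tr(\Delta V)\\
&=\frac W2\Big\|V-\frac vW\Delta\Big\|_2^2+
v^2\Big(\frac{\sigma_2(w)}W-1\Big).
\end{align*}
Dropping the square and adding $t$ times \eqref{first} yields
\eqref{second}. \qed

\section{Kadison-Singer with many pieces}\label{Many}

Principle I leads to a criterion which involves no polynomials.

\begin{proposition}\label{crit}
Assume that for some ordering of the unit vectors $f_1,\dots,f_n$ and some
weights we have
\begin{equation}\label{Ecrit}
r\ell_j^0-\ell_j^{j-1}\ge1-\frac1r+\frac{rc}{s_j},\qquad j=1,\dots,n.
\end{equation}
Then $\{f_i\}_{i=1}^n$ is $(r,c)$-decomposable.
\end{proposition}

{\it Proof}: We show by induction that stage $m$ is reached and that at this
stage the profile of each $j>m$ has sum at most $r\mu_j^0$. For $m=0$ this
is Lemma \ref{profile}. Assume it for $m$, and let $a$ be the profile of
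$i=m+1$. By Lemma \ref{profile} and \eqref{Ecrit}, for every $k$,
$$
\sum_{l\ne k}a_l\le r\mu_i^0-\mu_i^{i-1}\le
\Big(1+\frac c{s_i}\Big)\Big(\frac{(r-1)^2}r-\frac{rc}{s_i}\Big)
\le\frac{(r-1)^2}r.
$$
By Cauchy-Schwarz, $\sum_{l\ne k}1/a_l\ge r$. That is, $\alpha_k\ge0$. So
Lemma \ref{step} applies, and by \eqref{first} no profile sum increases.
\qed
\vskip8pt

{\bf Proof of Theorem \ref{TA}(2)}: Take all weights equal to $s$. For any
ordering,
\begin{equation}\label{const}
\ell_j^0\ge\frac1{s+B},\qquad\ell_j^{j-1}\le\frac1{s+1}.
\end{equation}
For $s=\sqrt{rB}-B$ and the stated $c$ we have $rc/s=r/(s+B)-1-1/s$. So
\eqref{Ecrit} holds. \qed

\begin{remark}
By \eqref{const}, $B_r\ge r\big(1-\frac1r+\frac1{s+1}\big)^{-1}-s$ for every
$s>0$. Letting $s\to0$ recovers \eqref{old}. For $r\ge3$ this strictly
concave function is largest at $s=r/(\sqrt r+1)-1>0$. Hence
$$
B_r\ge1+r\,\frac{\sqrt r-1}{\sqrt r+1}>\frac{r^2}{2r-1},\qquad r\ge3.
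$$
\end{remark}

To go further, we order the vectors so that the untreated ones stay close to
a tight frame. Then $\ell_j^{j-1}$ is small for most $j$, and a small change
of weight pays for it. The ordering comes from repeated halving, a device
used in \cite{NOU}. We use this special case of a theorem of Kyng, Luh and
Song.

\begin{theorem}[\cite{KLS}]\label{TKLS}
Let $\{f_i\}_{i\in J}$ be finitely many unit vectors and let
$T=\sum_{i\in J}f_if_i^*$. There is a $J'\subset J$ with
$\|\sum_{i\in J'}f_if_i^*-\frac12T\|\le2\|T\|^{1/2}$.
\end{theorem}

{\bf Proof of Theorem \ref{TA}(1)}: We work in the span of the $f_i$ and
proceed in steps.

\noindent{\bf Step 1}: The ordering.

Take an orthonormal basis of eigenvectors for $\sum f_if_i^*$. For each of
them, with eigenvalue $\lambda$, add $\lfloor B-\lambda\rfloor$ copies to the
family. It suffices to decompose the larger family. Call its index set $J_0$
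and its frame operator $T_0$, so that $(B-1)I\le T_0\le BI$.

Put $b_l=2^{-l}B$. Let $L$ be the largest integer with $b_L\ge784=28^2$, or
$L=0$ if $B<784$. We construct $J_0\supset J_1\supset\dots\supset J_L$ so that
the frame operators $T_l$ of $J_l$ and $S_l$ of $J_{l-1}\setminus J_l$
satisfy
$$
\|T_l-b_lI\|\le14\sqrt{b_l}\quad(l\ge0),\qquad
\|S_l-b_lI\|\le14\sqrt{b_l}\quad(l\ge1).
$$
Given $J_l$ with $l<L$, we have $\|T_l\|\le2b_l$. Theorem \ref{TKLS} splits
$J_l$ into two sets whose frame operators differ from $b_{l+1}I$ by at most
$$
7\sqrt{b_l}+2\sqrt{2b_l}=(7\sqrt2+4)\sqrt{b_{l+1}}\le14\sqrt{b_{l+1}}.
$$
Let $J_{l+1}$ be one of them. Finally put $J_{L+1}=\emptyset$, $T_{L+1}=0$ and
$S_{L+1}=T_L$. Call $J_{l-1}\setminus J_l$ {\it level} $l$, and list the
vectors by increasing level.

\noindent{\bf Step 2}: The weights.

Let $\tau_l=b_l-14\sqrt{b_l}\ge b_l/2$ for $1\le l\le L$, and let
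$\tau_{L+1}=0$. Then $T_l\ge\tau_lI$. Put $\epsilon_l=1/(50+\tau_l)$, and give
each index of level $l$ the weight $51/(1+\epsilon_l)\ge50$.

For $l\le L$ we have $\epsilon_l\|S_l\|\le1+56/\sqrt{b_l}$. If $L\ge1$, the
sum of these terms is at most $L+2/(1-2^{-1/2})<L+7\le\log_2B$. Since
$b_L<1568$, we have $\|S_{L+1}\|\le2200$, and so
$\epsilon_{L+1}\|S_{L+1}\|\le44$. Hence
\begin{equation}\label{load}
51I+\sum_{l=1}^{L+1}(1+\epsilon_l)S_l\le(B+\log_2B+95)I\le rI.
\end{equation}

\noindent{\bf Step 3}: The criterion.

Let $j$ have level $l$. By \eqref{load}, $\ell_j^0\ge(1+\epsilon_l)/r$. All of
$J_l$ comes after $j$, so
$$
\ell_j^{j-1}\le(1+\epsilon_l)\langle(51I+T_l)^{-1}f_j,f_j\rangle\le
\frac{1+\epsilon_l}{51+\tau_l}=\epsilon_l.
$$
Thus $r\ell_j^0-\ell_j^{j-1}\ge1$, and \eqref{Ecrit} holds with $c=50/r^2$.
\qed

\section{Kadison-Singer with two and three pieces}\label{Few}

We now keep track of both barriers.

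\begin{definition}
Let $0<\delta<1$ and $t\ge r\delta$. Let $\Omega$ be the set of
$a\in(0,\infty)^r$ with $\sigma_1(a)\le r\delta$ and
$\Lambda_t(a)\ge\Lambda_t(\delta,\dots,\delta)$. The pair $(\delta,t)$ is
{\bf admissible} if, in the notation \eqref{walpha}, every $a\in\Omega$
satisfies
\begin{equation}\label{adm}
\alpha_k\ge0\quad\text{and}\quad
(t-r\delta)\alpha_k+r\delta\Big(\frac{\sigma_2(w)}W-1\Big)\ge0,
\qquad k=1,\dots,r.
\end{equation}
\end{definition}

\begin{proposition}\label{Padm}
If $(\delta,t)$ is admissible and $1\le B<1/(1-\delta)$, then every unit norm
$B$-Bessel sequence is $(r,c)$-decomposable with
$$
c=\big(\sqrt\delta-\sqrt{(1-\delta)(B-1)}\big)^2.
$$
\end{proposition}

{\it Proof}: If $B=1$ the vectors are orthonormal, so let $B>1$. Take all
weights equal to $s=\sqrt{\delta(B-1)/(1-\delta)}-(B-1)>0$. By \eqref{const}
and a direct calculation,
$$
\mu_j^0\le\Big(1+\frac cs\Big)\Big(1-\frac1{s+B}\Big)=\delta.
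$$
The function $\Lambda_t(x,\dots,x)$ decreases on $[0,\delta]$. So at stage $0$
all profiles lie in $\Omega$.

Assume that stage $m<n$ is reached with all profiles in $\Omega$. Then Lemma
\ref{step} applies, and $\sigma_1(d')\le\sigma_1(d)\le r\delta$. The right
side of \eqref{second} is at least
$$
v\Big[(t-r\delta)\min_k\alpha_k+v\Big(\frac{\sigma_2(w)}W-1\Big)\Big].
$$
The bracket is affine in $v\in[0,r\delta]$, and by \eqref{adm} it is
nonnegative at both endpoints. So $d'\in\Omega$. By induction, stage $n$ is
reached. \qed
\vskip8pt

{\bf Proof of Theorem \ref{TB}}:
$(1)$: We show that $(1/3,2/3)$ is admissible for $r=2$. Here $a\in\Omega$
means that $a_1+a_2\le2/3$ and $(1-2a_1)(1-2a_2)\ge a_1a_2$. The two factors
cannot both be negative, so both are positive. That is, $\alpha_1=w_2-1$ and
$\alpha_2=w_1-1$ are positive, and $\sigma_2(w)-W=\alpha_1\alpha_2-1\ge0$.

$(2)$: It suffices to show that $\delta=\frac12+\tau^2$, $t=\frac32+\tau$ is
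admissible for $r=3$ when $\tau>0$ is small. All implied constants below are
absolute. Let $a\in\Omega$, and put $x=\sigma_1(a)$, $y=\sigma_2(a)$,
$p=\sigma_3(a)$. Then $W\ge9/x-3>0$, and
$$
pW=y-3p,\qquad g:=p(\sigma_2(w)-W)=x-3y+6p.
$$

{\it Case 1}: $g\ge0$. Since
$W(w_1+w_2)-\sigma_2(w)=w_1^2+w_1w_2+w_2^2\ge0$, we have
$\alpha_3\ge\sigma_2(w)/W-1\ge0$. The same holds for $\alpha_1$ and
$\alpha_2$, and \eqref{adm} follows.

{\it Case 2}: $g<0$. Schur's inequality $9p\ge4xy-x^3$ gives
$$
g\ge h(x,y):=x-\tfrac23x^3+\big(\tfrac83x-3\big)y.
$$
We first check that $x>4/3$. Suppose not. If $y\le x^2/4$, then
$g\ge x-\frac34x^2\ge0$. Otherwise $x^2/4<y\le x^2/3$. Now $h$ is affine in
$y$, and its values at the two endpoints are $x-\frac34x^2\ge0$ and
$x(1-\frac x3)(1-\frac{2x}3)\ge0$. Either way $g\ge0$, which is a
contradiction.

Thus $0<\frac83x-3\le2$. Put $u=\frac32-x$. Since $a\in\Omega$,
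\begin{equation}\label{ylow}
y\ge tx+3\delta^2-3\delta t=\tfrac32(x-1)-\tau u+O(\tau^2).
\end{equation}
Also, $h(x,\frac32(x-1))=\frac23(3-x)u^2\ge u^2/2$. Hence
$$
0>g\ge u^2/2-2\tau|u|-O(\tau^2).
$$
It follows that $u=O(\tau)$ and $g=O(\tau^2)$. By \eqref{ylow} again,
$$
\sum_k(a_k-x/3)^2=\tfrac23x^2-2y=O(\tau).
$$
So $a_k=\frac12+O(\sqrt\tau)$, which gives $\alpha_k=1+O(\sqrt\tau)$ and
$pW=\frac38+O(\sqrt\tau)$. The second expression in \eqref{adm} equals
$$
(\tau-3\tau^2)\alpha_k+\frac{3\delta g}{pW}=\tau+O(\tau^{3/2}).
$$
So \eqref{adm} holds for small $\tau$. \qed

\section{Kadison-Singer in operator theory and its applications}\label{OT}

The passage from Riesz basic sequences to pavings is the one used in
\cite[Theorem 5.3]{CFTW}.

\begin{lemma}\label{pave}
Let $0\le P\le I$ on $\ell_2(I)$ with $\delta(P)\le\delta<1$. Let $f_i$ be the
normalization of $(I-P)^{1/2}e_i$. Then $\{f_i\}$ is
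$(1-\delta)^{-1}$-Bessel. If $\{f_i\}_{i\in A}$ has lower bound $c$, then
$\|Q_APQ_A\|\le1-c(1-\delta)$.
\end{lemma}

{\it Proof}: The vectors $(I-P)^{1/2}e_i$ are $1$-Bessel and have squared
norms at least $1-\delta$. This gives the Bessel bound, and also
$Q_A(I-P)Q_A\ge c(1-\delta)Q_A$. \qed
\vskip8pt

Theorems \ref{TA} and \ref{TB} now yield

\begin{corollary}\label{Cpave}
Let $0\le P\le I$ and $\delta(P)\le\delta<1$. There is a partition
$\{A_j\}_{j=1}^r$ with $\|Q_{A_j}PQ_{A_j}\|\le1-\epsilon$ for all $j$ in each
of these cases:
\begin{enumerate}
\item $\delta<1/3$, $r=2$ and
$\epsilon=\frac13(\sqrt{1-\delta}-\sqrt{2\delta})^2$.
\item $\delta\le1/2$, $r=3$ and $\epsilon>0$ is a universal constant.
\item $r\ge\frac1{1-\delta}+\log_2\frac1{1-\delta}+100$ and
$\epsilon=50(1-\delta)/r^2$.
\end{enumerate}
\end{corollary}

By (1), Weaver's conjecture $\mathrm{KS}_2$ \cite{W} holds for every frame
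bound $\eta>3$, where \cite{BCMS} required $\eta>4$. Theorem \ref{TCP} below
shows that it fails for $\eta<9/4$. Also by (1), an equal norm Parseval frame
of $Kn$ vectors in $\ell_2^n$ splits into two frames with a universal lower
frame bound whenever $K\ge4$. This is the erasure problem of
\cite[Conjecture 8.2]{CFTW}. It was known for $K\ge5$ and is false for $K=2$.
We leave $K=3$ open.

If $T$ is a self-adjoint contraction with zero diagonal, apply (2) to
$(I\pm T)/2$ and refine the two partitions. This paves $T$ to norm
$1-2\epsilon$ with $9$ blocks, in place of the $16$ in \cite{LR}.

Finally, let $E\subset[0,1]$ have positive measure. The functions
$|E|^{-1/2}e^{2\pi int}\chi_E$, $n\in\mathbb Z$, form a unit norm
$|E|^{-1}$-Bessel sequence. So they split into at most
$|E|^{-1}+\log_2|E|^{-1}+101$ Riesz basic sequences. Three suffice if
$|E|\ge1/2$, and two if $|E|>2/3$.

\section{A counter-example to quantitative Rado-Horn}\label{CE}

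We will prove Theorem \ref{TC} in its paving form.

\begin{theorem}\label{TCP}
Let $r\ge2$, $B>r-\frac1{2r+1}$ and $\epsilon>0$. There are a finite set $I$
and an orthogonal projection $P$ on $\ell_2(I)$ with $\delta(P)\le1-1/B$ so
that every partition $\{A_j\}_{j=1}^r$ of $I$ satisfies
$$
\max_j\|Q_{A_j}PQ_{A_j}\|\ge1-\epsilon.
$$
\end{theorem}

The obstruction is one of parity. If $2r-1$ vectors in $\C^2$ are divided
into $r$ independent sets, exactly one set is a singleton. This causes a
small loss, which we will compound by iteration.
\vskip8pt
\noindent{\bf Notation}: Let $n=2r-1$ and $\omega=e^{2\pi i/n}$. For
$\kappa>0$ define $F:\C^n\to\C^2$ by
$$
Fe_l=n^{-1/2}(\sqrt\kappa,\sqrt r\,\omega^l).
$$
Any two of these vectors are independent, and $FF^*=\diag(\kappa,r)$. Put
$$
\gamma=\frac\kappa{\kappa+1},\qquad p=\frac\kappa{\kappa+r},\qquad
\delta=1-\frac1n\Big(\gamma+\frac r{r+1}\Big).
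$$
As $\kappa\to\infty$, $1/(1-\delta)$ decreases to $r-\frac1{2r+1}$. In
particular $\delta>4/9$. Fix $\kappa$ so that $\delta\le1-1/B$. Since
$(1+1/\kappa)^r>1+r/\kappa$, we may fix $\theta$ with
$1<\theta<p/\gamma^r$.

\begin{proposition}\label{iter}
For every $k\ge0$ there are a finite set $I$, a subspace
$\NN\subset\ell_2(I)$ and a linear map $\Phi:\NN\to\C^m$, for some $m$, with
$\tr\Phi\Phi^*=1$ and the following properties. First,
$|x(i)|^2\le\delta\|x\|^2$ for all $x\in\NN$ and $i\in I$. Second, every
partition $\{A_j\}_{j=1}^r$ of $I$ satisfies one of these:
\begin{enumerate}
\item[(a)] Some nonzero $x\in\ker\Phi$ is supported in a single $A_j$.
\item[(b)] There are positive definite operators $M_1,\dots,M_r$ on $\NN$
with $\|Q_{I\setminus A_j}x\|^2\le\langle M_jx,x\rangle\le\|x\|^2$ for all
$x\in\NN$, and
$$
\prod_{j=1}^r\tr(\Phi M_j^{-1}\Phi^*)\ge\theta^k.
$$
\end{enumerate}
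\end{proposition}

{\it Proof}: For $k=0$ let $\NN$ be the constant vectors in $\ell_2^3$, let
$\Phi$ be an isometry onto $\C$, and let each $M_j$ be the identity.

Assume the result for $k$. For each partition satisfying (b), fix one choice
of the $M_j$. Let $C$ bound the finitely many numbers
$\tr(\Phi M_j^{-1}\Phi^*)$. Let $N$ be a large integer, to be chosen at the
end.

\noindent{\bf Step 1}: The new space.

Let $\EE$ be the set of all $m\times2N$ matrices with entries $\pm1$, and
write $\avg$ for the average over $E\in\EE$. Define
$$
\Psi:\bigoplus_{E\in\EE}\NN\to\C^{2N},\qquad
\Psi y=|\EE|^{-1/2}\sum_EE^*\Phi y_E.
$$
Then $\Psi\Psi^*=\avg E^*\Phi\Phi^*E=(\tr\Phi\Phi^*)I=I$. Let $I'$ consist of
one copy of $I$ for each $E$, together with $N$ {\it clusters} of $n$ new
indices. Identify $\C^{2N}$ with $(\C^2)^N$ and put
$$
\NN'=\Big\{(y,x_1,\dots,x_N):\ y\in\bigoplus_E\NN,\ x_\nu\in\C^n,\
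\Psi y=(Fx_1,\dots,Fx_N)\Big\},
$$
$$
\Phi'(y,x)=(\gamma N)^{-1/2}\big(\langle Fx_\nu,e_1\rangle\big)_{\nu=1}^N.
$$
Since $\Psi\Psi^*=I$, every $x$ occurs, and for given $x$ the least value of
$\|(y,x)\|^2$ is $\sum_\nu\langle(I+F^*F)x_\nu,x_\nu\rangle$. So the
functional $\langle x_\nu,h\rangle$ on $\NN'$ has squared norm
$\langle(I+F^*F)^{-1}h,h\rangle$. By \eqref{wood}, this is $\delta$ for
$h=e_l$ and $\gamma$ for $h=F^*e_1$. Hence the new coordinates obey the
required bound, and $\tr\Phi'\Phi'^*=1$. The old coordinates obey it because
$\|y_E\|\le\|(y,x)\|$.

\noindent{\bf Step 2}: The degenerate partitions.

Fix a partition $\{A_j\}_{j=1}^r$ of $I'$. If it satisfies (a) on some copy
of $I$, extend that vector by zero. If some $A_j$ contains three indices of
one cluster, take a nonzero $x_\nu\in\ker F$ supported on them and extend it
by zero. In both cases we get a vector of $\ker\Phi'\subset\NN'$, and (a)
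holds.

So assume that (b) holds on every copy, with operators $M_{E,j}$, and that
each $A_j$ meets each cluster in at most two indices. Then every cluster is
divided into $r-1$ pairs and one singleton.

\noindent{\bf Step 3}: Seen through $\Psi$, the copies act almost as a
scalar.

Fix $j$. Put $M=\bigoplus_EM_{E,j}$, $R_E=\Phi M_{E,j}^{-1}\Phi^*$, and
$$
R=\Psi M^{-1}\Psi^*=\avg E^*R_EE,\qquad\rho_j=\avg\tr R_E.
$$
Since $M\le I$, we have $R\ge I$ and $1\le\rho_j\le C$. Let $H$ be a
self-adjoint $2N\times2N$ matrix. Distinct products of signs are orthonormal,
so each entry of $EHE^*-(\tr H)I$ has mean square at most $2\|H\|_2^2$. As
$\|R_E\|_2\le C$,
$$
\tr\big(H(R-\rho_jI)\big)=\avg\tr\big(R_E(EHE^*-(\tr H)I)\big)
\le2mC\|H\|_2.
$$
Hence $\|R-\rho_jI\|_2\le2mC$ and $\|R\|\le(2m+1)C$.

Let $u_1,\dots,u_N\in\C^{2N}$ be orthonormal and put
$q_\nu=\langle R^{-1}u_\nu,u_\nu\rangle\ge1/\|R\|$. Then
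$$
\Big|\frac1{q_\nu}-\rho_j\Big|=
\frac{|\langle(R-\rho_jI)u_\nu,R^{-1}u_\nu\rangle|}{q_\nu}
\le\|R\|\,\|(R-\rho_jI)u_\nu\|.
$$
By Cauchy-Schwarz, with $C'=2m(2m+1)C^2$,
\begin{equation}\label{scalar}
\sum_{\nu=1}^N\Big|\frac1{q_\nu}-\rho_j\Big|\le C'\sqrt N.
\end{equation}

\noindent{\bf Step 4}: The new operators.

Define $M_j'$ on $\NN'$ by the quadratic form
$\langle My,y\rangle+\|Q_{I'\setminus A_j}x\|^2$. It satisfies the two
inequalities in (b). If the form vanishes, then $y=0$, so $Fx_\nu=0$ for all
$\nu$. Moreover each $x_\nu$ is then supported on at most two indices, so
$x=0$. Thus $M_j'$ is positive definite.

We choose a unit vector $u_\nu$ in the $\nu$-th copy of $\C^2$. If $A_j$
meets cluster $\nu$ in a pair, let $u_\nu=e_1$. If it meets it in
$\{l\}$, let $u_\nu=Fe_l/\|Fe_l\|$. Then
$p_{\nu j}:=|\langle u_\nu,e_1\rangle|^2$ equals $1$ or $p$, respectively. In
both cases $u_\nu=Fx_\nu$ for some $x_\nu$ supported in $A_j$. Let $x$ vanish
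on the other clusters and let $y=M^{-1}\Psi^*R^{-1}u_\nu$. Then
$(y,x)\in\NN'$, our form takes the value $q_\nu$ there, and the $\nu$-th
coordinate of $\Phi'(y,x)$ has squared modulus $p_{\nu j}/(\gamma N)$.

The $\nu$-th diagonal entry of $\Phi'M_j'^{-1}\Phi'^*$ is the maximum of
$|(\Phi'\xi)_\nu|^2/\langle M_j'\xi,\xi\rangle$ over nonzero $\xi\in\NN'$. So
by \eqref{scalar}, with $\bar p_j=\frac1N\sum_\nu p_{\nu j}$,
\begin{equation}\label{gain}
\tr(\Phi'M_j'^{-1}\Phi'^*)\ge\frac1{\gamma N}\sum_\nu\frac{p_{\nu j}}{q_\nu}
\ge\frac1\gamma\Big(\rho_j\bar p_j-\frac{C'}{\sqrt N}\Big).
\end{equation}

\noindent{\bf Step 5}: The product.

By H\"older's inequality and (b) on each copy, $\prod_j\rho_j\ge\theta^k$. By
Step 2, $\prod_jp_{\nu j}=p$ for every $\nu$, and so $\prod_j\bar p_j\ge p$ in
the same way. Also $\rho_j\bar p_j\ge p$. So for $\sqrt N>C'/p$,
\eqref{gain} gives
$$
\prod_{j=1}^r\tr(\Phi'M_j'^{-1}\Phi'^*)\ge
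\theta^k\,\frac p{\gamma^r}\Big(1-\frac{C'}{p\sqrt N}\Big)^r.
$$
The constant $C'$ depends neither on $N$ nor on the partition. So we can
choose $N$ to make the right side at least $\theta^{k+1}$. \qed
\vskip8pt

{\bf Proof of Theorem \ref{TCP}}: Choose $k$ with $\theta^{-k/r}\le\epsilon$,
and let $P$ be the orthogonal projection onto the space $\NN$ of Proposition
\ref{iter}. Then $\delta(P)\le\delta\le1-1/B$. Fix a partition. In case (b),
some $j$ satisfies
$$
\|M_j^{-1}\|\ge\tr(\Phi M_j^{-1}\Phi^*)\ge\theta^{k/r}.
$$
So in either case there are a $j$ and a unit vector $x\in\NN$ with
$\|Q_{I\setminus A_j}x\|^2\le\epsilon$. Therefore
$\|Q_{A_j}PQ_{A_j}\|=\|Q_{A_j}P\|^2\ge1-\epsilon$. \qed
\vskip8pt

{\bf Proof of Theorem \ref{TC}}: Apply Theorem \ref{TCP} with $\epsilon=1/q$,
$q=1,2,\dots$. By Lemma \ref{pave} we get finite unit norm $B$-Bessel
families, the $q$-th of which is not $(r,c)$-decomposable for any $c>B/q$.
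Place them in mutually orthogonal spaces. Their union is a unit norm
$B$-Bessel sequence which is not $(r,c)$-decomposable for any $c>0$. \qed

\end{document}
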